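# The Second Law Is the Only Restriction in Extended Black Hole Thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Ong and Page showed that a charged anti-de Sitter black hole gains entropy when it absorbs a test particle at fixed cosmological constant. They left open how much energy must be supplied if the pressure changes too. We settle this for finite changes of mass, spin, charge and pressure, with full backreaction. Matter obeying the dominant energy condition can turn one Kerr–Newman–AdS black hole into a different one if and only if the entropy increases. This holds for extremal black holes, inside an isolated AdS spacetime, and however weakly charged the available particles and membranes are. More generally, in every dimension $D\ge4$, any regular path of black holes with increasing entropy is followed arbitrarily closely by an exact solution. As consequences, we find the sharp enthalpy cost of changing the pressure and show that every continuous quantity obeying a second law is a function of the horizon area.

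## I. Introduction: Variable Pressure and the Second Law

In 1970 Christodoulou found that a black hole absorbing test particles has an irreducible mass, and that the transformations preserving it are reversible [1]. Hawking's area theorem [2] made the irreversibility exact. Teitelboim later added the cosmological constant to the black hole parameters by means of a three-form potential [3]. With $P=-\Lambda/8\pi$ as a pressure and $M$ as an enthalpy [4], the first law becomes

$$dM=\frac{\kappa}{2\pi}\,dS+\Omega\,dJ+\Phi\,dQ+V\,dP, \tag{1}$$

where $\kappa$ is the surface gravity and $S$ is a quarter of the horizon area.

Gwak argued that particle absorption can lower $S$ in this setting [5]. Hu, Ong and Page [6] traced this to the identification of the particle's energy with $d(M-PV)$ instead of $dM$. For a Reissner–Nordström–AdS black hole with AdS radius $L$, their prescription gives

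$$\frac{\kappa}{2\pi}\,dS=|p^r|+\frac{r_+^3}{L^3}\,dL , \tag{2}$$

where $p^r$ is the radial momentum at the horizon. The entropy thus grows when $dL=0$. They noted that a sufficiently negative $dL$ would require additional mass, and did not pursue that case.

Several other results bear on this question. A test-field second law holds for Kerr–Newman–AdS at fixed $\Lambda$ [7]. Wang and Jiang, using the Sorce–Wald method, derived $\delta M\ge\Phi\,\delta Q+V\delta P$ and its second-order analogue for spherical perturbations with variable $\Lambda$ [8]. Other authors have added a bulk entropy [9], or fixed $dP$ by a condition on the grand potential [10]. Balance laws are known on given slowly evolving [11] and dynamical [12] horizons.

These results constrain a process that is assumed to exist. In ordinary thermodynamics the second law says more: entropy also tells us which adiabatic transitions *can* be made [13]. For black holes this converse is not automatic. Charge and pressure need carriers, and carriers have stress-energy. Letting the parameters of a rotating metric depend on time gives no control over the energy conditions. There might therefore be further laws, or an unavoidable entropy cost for changing $P$.

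We show that there are neither. The inequality $\Delta S\ge0$ is Hawking's; our contribution is the converse and the analysis of equality. The closest existence results we know are characteristic gluing constructions of extremal horizons at fixed $\Lambda$ [14, 15]. We borrow two ideas from work on initial data: slow deformation through surfaces of increasing area [16], and the use of a strict energy condition to absorb errors [17].

In Sec. II we state the results, prove necessity, and reduce sufficiency to following a path of stationary solutions. In Sec. III we construct the spacetimes. In Sec. IV we return to Eq. (2).

## II. Entropy Decides Which Black Holes Can Be Reached

### Matter and processes

Let $D=n+2\ge4$ and $G=c=\hbar=1$. We treat $P$ as a field. A configuration $(g,A,P)$, with $F=dA$, has sources $\mathcal T=(T,j,dP)$ given by

$$G_{ab}=8\pi\left(T_{ab}+T^{\rm EM}_{ab}+Pg_{ab}\right),\qquad \nabla_bF^{ab}=4\pi j^a, \tag{3}$$

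where $4\pi T^{\rm EM}_{ab}=F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}$. The Bianchi identity gives $\nabla^aT_{ab}=F_{bc}j^c-\nabla_bP$.

We require $j$ to be carried by massive particles, and $dP$ by membranes of the Brown–Teitelboim type [18]. Fix *any* charge-to-mass ratio $\lambda_1>0$ and *any* ratio $\lambda_2>0$ of pressure jump to tension. The sources are **admissible** if at each point there are finite sums

$$\begin{aligned}
T&=T^0+\sum_i\rho_i\,u_i\otimes u_i+\sum_k\tau_k\,(w_k\otimes w_k-g),\\
j&=\lambda_1\sum_i(\pm\rho_iu_i),\qquad dP=\lambda_2\sum_k\tau_kw_k .
\end{aligned} \tag{4}$$

Here $\rho_i,\tau_k\ge0$, the $u_i$ are future unit timelike vectors, the $w_k$ are unit spacelike covectors, and $T^0$ obeys the dominant energy condition (DEC). Then $T$ obeys the DEC as well. Condition (4) is a local bound on charge in the spirit of [19].

In an orthonormal frame, the admissible triples form a fixed Lorentz-invariant convex cone $\mathcal K$. We call $T$ *strict* if $T(k,k')>0$ for all future null $k,k'$. We will use two facts:

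$$T\text{ strict}\ \Rightarrow\ (T,0,0)\in\operatorname{int}\mathcal K,\qquad \mathcal K+\operatorname{int}\mathcal K\subset\operatorname{int}\mathcal K. \tag{5}$$

For the first, expand small $j$ and $dP$ in bases of timelike vectors and spacelike covectors. The resulting carriers have small stress, and strictness survives its subtraction. The second holds for every convex cone.

Let $z$ be the Euclidean radius on $\mathbb R^{n+1}$. A **process** from a black hole $X_0$ to a black hole $X_1$ is a smooth configuration on $\mathbb R_t\times\{z\ge1\}$, with admissible sources and timelike $dt$, such that:

1. The boundary $\mathcal H=\{z=1\}$ is null, has future-complete generators, and is the future event horizon.
2. Beyond some radius, the spacetime is one fixed Schwarzschild–AdS solution, with pressure $P_\infty$.
3. In a cavity $1\le z\le R_0$, the fields tend smoothly to those of $X_0$ as $t\to-\infty$ and to those of $X_1$ as $t\to+\infty$.

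No symmetry is assumed in the interior. By condition 2 the system is isolated, so everything supplied to the black hole comes from a laboratory whose gravity is included. The pressure of the black hole is that of its cavity.

### The results

In four dimensions the Kerr–Newman–AdS solution has the Kerr–Schild form (see [20] for $q=0$)

$$g=\bar g+\frac{2mr-q^2}{\Sigma}\,\ell\otimes\ell,\qquad A=-\frac{qr}{\Sigma}\,\ell, \tag{6}$$

$$\ell=\frac{\Delta_\theta}{\Xi}\,dt+\frac{\Sigma\,dr}{(1+r^2/L^2)(r^2+a^2)}-\frac{a\sin^2\theta}{\Xi}\,d\phi .$$

Here $\bar g$ is the AdS metric with static time $t$ and spheroidal coordinates $(r,\theta,\phi)$, and

$$\Sigma=r^2+a^2\cos^2\theta,\qquad \Xi=1-\frac{a^2}{L^2},\qquad \Delta_\theta=1-\frac{a^2}{L^2}\cos^2\theta .$$

The horizon radius $r_+>0$ is the largest root of $\Delta=(r^2+a^2)(1+r^2/L^2)-2mr+q^2$. The thermodynamic variables are [21]

$$M=\frac m{\Xi^2},\quad J=aM,\quad Q=\frac q\Xi,\quad P=\frac3{8\pi L^2},\quad S=\frac{\pi(r_+^2+a^2)}{\Xi}. \tag{7}$$

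Black holes related by a rotation are identified, so $0\le a<L$.

**Theorem 1.** *Let $X_0\ne X_1$ be Kerr–Newman–AdS black holes, possibly extremal. For every $\lambda_1,\lambda_2>0$, a process from $X_0$ to $X_1$ exists if and only if $S_1>S_0$. If $P_0=P_1$, the process can be chosen with $P$ constant throughout spacetime.*

Sufficiency follows from a statement valid in all dimensions. Consider a smooth family $X_s=(g_s,A_s,P_s)$, $0\le s\le1$, of $t$-independent source-free solutions with $P_s>0$. We call it **regular** if:

- **(a)** The form $dt$ is timelike and $\nu=dz$ is spacelike for $z>1$. The boundary $\mathcal H$ is a Killing horizon with generator $\xi=\partial_t+\Omega^i(s)\partial_{\phi_i}$, on which $\nu^a=c\,\xi^a$ with $c>0$. The $\partial_{\phi_i}$ are fixed commuting rotations preserving the fields.
- **(b)** The area form of the horizon sections $t=\text{const}$ is $S(s)$ times a fixed form.
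- **(c)** Let $\bar g_s$ be the AdS metric of pressure $P_s$, with static time $t$ and areal radius $z$. In its static orthonormal frame, $g_s-\bar g_s$, $A_s$ and their first two covariant derivatives tend to zero as $z\to\infty$, uniformly in $s$.

**Theorem 2.** *Let $X_s$ be regular, with $\kappa(s)>0$ and $S'(s)>0$ for $0<s<1$. For any $\lambda_1,\lambda_2,P_\infty>0$ and any cavity radius $R_0$, there is a process from $X_0$ to $X_1$. In the cavity its fields can be kept arbitrarily $C^2$-close to those of $X_{s(t)}$ at every time $t$, for an increasing function $s(t)$.*

### The entropy must increase

Let $\xi$ generate $\mathcal H$, with inaffinity $\tilde\kappa$, expansion $\vartheta$ and shear $\sigma$. The Raychaudhuri equation reads

$$8\pi\,(T+T^{\rm EM})(\xi,\xi)=\tilde\kappa\vartheta-\xi(\vartheta)-\frac{\vartheta^2}{n}-|\sigma|^2 . \tag{8}$$

The pressure drops out, and the left side is nonnegative. A negative $\vartheta$ would diverge within finite affine length. Hence $\vartheta\ge0$ and $S_1\ge S_0$ [2].

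Suppose $S_1=S_0$. Then $\vartheta\equiv0$, and Eq. (8) gives $\sigma=0$ and $T(\xi,\xi)=0$. By Eq. (4), all $\rho_i$ and all $\tau_kw_k(\xi)$ vanish on $\mathcal H$. Thus $j=0$ and $\xi(P)=0$ there, so $Q_1=Q_0$ and $L_1=L_0$.

All horizon sections are isometric, and hence so are their two limits. On the horizon of (6), the rotation orbit that bisects the area has length $2S/r_+$. This length is an isometry invariant: a non-round sphere has at most one Killing field up to scale, and on a round sphere the axis is immaterial. So $r_+$ is the same for both black holes. Eq. (7) then fixes $a$ and $q$, giving $X_1=X_0$. This proves necessity in Theorem 1.

### A path always exists

Every smooth family (6) can be made regular. In Cartesian coordinates built on the areal radius of $\bar g$, the horizon is the image of the unit sphere under

$$B_s=\operatorname{diag}\left(\sqrt{S/\pi},\sqrt{S/\pi},r_+\right).$$

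Cut off the linear vector field $\log B_s$ axisymmetrically outside a large ball, and pull the fields back by its unit-time flow. The horizon is now at $z=1$, with area form $(S/\pi)\sin\theta\,d\theta\,d\phi$. This gives (b).

For (a), note that $2mr-q^2>0$ for $r\ge r_+$, so $dt$ is timelike. Also $z$ is a function of $(r,\theta)$ without critical points, and

$$|dz|^2=\frac{\Delta\,(\partial_rz)^2+\Delta_\theta\,(\partial_\theta z)^2}{\Sigma}>0\qquad(r>r_+).$$

The coordinates are ingoing, so $c>0$. For (c), the frame components of $\ell$ and of its derivatives are $O(z^{-1})$. Hence $g-\bar g=O(z^{-3})$ and $A=O(z^{-2})$.

The same argument applies to the Kerr–Schild forms of Reissner–Nordström–AdS and of Kerr–AdS [20] in higher dimensions. There (b) is arranged by Moser's lemma [22], applied equivariantly.

Now let $S_1>S_0$, and use $(S,a,q,L)$ as parameters, with $r_+^2=S\Xi/\pi-a^2$. The sign of $\kappa$ is that of

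$$\Gamma=r_+\Delta'(r_+)=\frac{3r_+^4}{L^2}+\Big(1+\frac{a^2}{L^2}\Big)r_+^2-a^2-q^2 .$$

In these parameters, differentiation gives

$$\partial_S\Gamma>0,\qquad \partial_{q^2}\Gamma=-1,\qquad \partial_{a^2}\Gamma<-1. \tag{9}$$

Choose a smooth nonincreasing $\chi\ge0$ with $\chi(0)=1$, $\chi(x)\le1-x$ on $[0,1]$, and $\chi=0$ for $x\ge1$. For $K>3$ put

$$S=S_0+s(S_1-S_0),\qquad (a,q)=\chi(Ks)\,(a_0,q_0)+\chi\big(K(1-s)\big)\,(a_1,q_1),$$

and let $L$ pass monotonically from $L_0$ to $L_1$ during $\tfrac13\le s\le\tfrac23$.

By Eq. (9), $\Gamma>0$ for $0<s\le1/K$. It is also positive whenever $a=q=0$. On the last interval, $1-1/K\le s<1$, Eq. (9) gives

$$\Gamma\ge\big[K(a_1^2+q_1^2)-C\big](1-s),$$

with $C$ independent of large $K$. If $(a_1,q_1)\ne0$, this is positive for large $K$. So Theorem 2 applies to this path and yields sufficiency in Theorem 1.

## III. Every Path of Increasing Entropy Can Be Followed

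We prove Theorem 2 in four steps. We surround each $X_s$ by a stationary laboratory and let $s$ vary slowly. We then correct the resulting sources, first on the horizon and next outside it. Finally we choose the speed so that the first-order result holds exactly.

Sources of nearby metrics are compared through orthonormal frames depending smoothly on the metric, obtained by Gram–Schmidt starting from $dt$.

### Step 1. A laboratory with a fixed exterior

Write $b=16\pi P/[n(n+1)]=L^{-2}$ and $y=\ln(z/R)$. The laboratory occupies $0<y<Y$, where $Y>8$ and $R>R_0$ will be large.

Choose a smooth $\beta(y)\le1$ that is positive exactly on $(0,Y)$, zero elsewhere, nondecreasing on $[0,1]$, and equal to $1$ on $[1,Y-1]$. Let $b(y)$ interpolate monotonically from $b_s$ to $b_\infty$ within $2\le y\le Y-2$, smoothly in $s$ and with $b_y=O(1/Y)$. This defines $P(y)$. Set $\delta=\tfrac12\min(b_\infty,\min_sb_s)$ and define

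$$g_s^\circ=-e^{2\psi}dt^2+\frac{dz^2}{f}+z^2d\Omega_n^2,\qquad f=1+z^2(b-\mu),$$

$$\mu_y+(n+1)\mu=\delta\beta,\qquad \psi_y=\frac{z^2}{f}\Big(b+\frac{n-1}{2}\mu\Big). \tag{10}$$

For $y\le0$ we take $\mu=0$ and $e^{2\psi}=f$, so that $g_s^\circ=\bar g_s$ there. With $A=0$, Eq. (3) gives matter with

$$\rho=\frac{n(\delta\beta-b_y)}{16\pi},\qquad p_{\rm radial}=0,\qquad p_{\rm tangential}=\frac{P_y+\rho\,\psi_y}{n}. \tag{11}$$

Since $0\le\mu\le\delta/(n+1)$, we have $0<\psi_y\le\tfrac32$. Where $b_y=0$, the tangential pressure therefore lies between $0$ and $\tfrac34\rho$. By Eq. (5), the sources there are $\beta$ times elements of a compact subset of $\operatorname{int}\mathcal K$, independent of $R$ and $Y$.

Where $b_y\ne0$ we have $\beta=1$, and the additional terms, including $dP$, are $O(1/Y)$ uniformly in $R$. Fix $Y$ large. The sources are then in $\operatorname{int}\mathcal K$ throughout $0<y<Y$.

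For $y\ge Y-2$, the metric depends on $s$ only through an additive constant $\psi_0(s)$ in $\psi$. For $y\ge Y$ we have $\mu\propto z^{-n-1}$, so the metric is Schwarzschild–AdS with a mass independent of $s$.

Now insert the black hole. With a cutoff $\eta$ equal to $1$ for $y\le1$ and to $0$ for $y\ge2$, put

$$\hat X_s=\big(g_s^\circ+\eta\,(g_s-\bar g_s),\ \eta A_s,\ P(y)\big). \tag{12}$$

For $z\le R$ this equals $X_s$. On $0\le y\le2$, use the coordinates $Rt$, $y$, and $R$ times local angles. In them $\bar g_s$ and $g_s^\circ$ are uniformly smooth and nondegenerate. By (c), the pair $(g_s-\bar g_s,A_s)$ is $o(1)$ in $C^2$ as $R\to\infty$. So for large $R$ the sources stay in $\operatorname{int}\mathcal K$ on $1\le y\le2$.

On $0\le y\le1$ the margin $\beta$ tends to zero at the inner edge, and we need a weighted estimate. Put $d=g_s^\circ-\bar g_s$. Monotonicity of $\beta$ and Eq. (10) give

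$$\mu,\quad \mu_y,\quad \psi-\bar\psi,\quad (\psi-\bar\psi)_y,\quad (\psi-\bar\psi)_{yy}=O(\beta),$$

where $\bar\psi$ belongs to $\bar g_s$. Hence $d$ and its derivatives up to second order are $O(\beta)$, except possibly $\partial_y^2d_{yy}$. That derivative does not occur in the curvature of any metric.

Let $\mathcal T(\epsilon_1,\epsilon_2)$ denote the sources of $\big(\bar g_s+\epsilon_1d+\epsilon_2(g_s-\bar g_s),\ \epsilon_2A_s,\ P_s\big)$. Both $\mathcal T(0,0)$ and $\mathcal T(0,1)$ vanish. Therefore

$$\mathcal T(1,1)-\mathcal T(1,0)=\int_0^1\!\!\int_0^1\partial_1\partial_2\mathcal T\,d\epsilon_1d\epsilon_2=o(1)\,\beta ,$$

which the margin absorbs.

Fix $R$ large. The sources $\hat{\mathcal T}_s$ of $\hat X_s$ lie in $\operatorname{int}\mathcal K$ for $0<y<Y$ and vanish elsewhere. Property (a) still holds for $\hat X_s$.

### Step 2. First order on the horizon

Let $H_s=(h_s,\delta A_s)$ be a $t$-independent perturbation of the metric and potential, with $h_s=0$ on $\mathcal H$. Consider

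$$X(t)=\hat X_{s(t)}+\dot s\,H_{s(t)} . \tag{13}$$

The sources are smooth functions of the fields and their first two derivatives. Taylor's theorem gives

$$\mathcal T=\hat{\mathcal T}_s+\dot s\,\big(\mathcal D_s+\mathcal L_sH_s\big)+O\big(\dot s^2+|\ddot s|+|\dddot s|\big). \tag{14}$$

Here $\mathcal L_s$ is the linearization of the sources about $\hat X_s$, and $\mathcal D_s=(D,j_1,p_1)$ is the first-order source when $H=0$. Our aim is to choose $H_s$ so that

$$\mathcal D_s+\mathcal L_sH_s\in\operatorname{int}\mathcal K\qquad\text{for }1\le z\le eR. \tag{15}$$

Fix $s\in(0,1)$. At each point of $\mathcal H$, the metric (13) equals that of $X_{s(t)}$. So $\mathcal H$ is exactly null, with generator $\xi$.

Take $H=0$ for the moment. By (b), $\vartheta=\dot s\,S'/S$. Also $\sigma=O(\dot s)$ and $\tilde\kappa=\kappa+O(\dot s)$. The quantity $T^{\rm EM}(\xi,\xi)$ is a sum of squares that vanish on a Killing horizon, so it is $O(\dot s^2)$. Eq. (8) now gives

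$$D(\xi,\xi)=\frac{\kappa S'}{8\pi S}>0 . \tag{16}$$

This is the only place where the increase of entropy is used.

*Supplying the carriers.* Choose a future timelike $U$ along $\mathcal H$ such that $U+j_1/\lambda_1$ is also future timelike. For $N>0$ set

$$V_-=U+N\xi,\qquad V_+=V_-+j_1/\lambda_1 .$$

Oppositely charged particles with $\rho u=V_\pm$ carry the current $j_1$. The products $V_\pm\cdot\xi$ are negative and independent of $N$, so $|V_\pm|$ grows like $N^{1/2}$. Their contribution to $T(\xi,\xi)$ is

$$\sum_\pm\frac{(V_\pm\cdot\xi)^2}{|V_\pm|}=O(N^{-1/2}).$$

Likewise, choose a covector $W$ with $W(\xi)>0$ and $(W+p_1/\lambda_2)(\xi)>0$. Set $W_-=W+N\xi^\flat$ and $W_+=W_-+p_1/\lambda_2$. For large $N$ these are spacelike, with norms growing like $N^{1/2}$. Membranes with $\tau w=W_+$ and $\tau w=-W_-$ carry $p_1$. They contribute $\sum_\pm W_\pm(\xi)^2/|W_\pm|=O(N^{-1/2})$.

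Let $\Theta$ be the total stress of these carriers, and fix $N$ large. Then on $\mathcal H$,

$$\mathcal D_s=(\Theta,j_1,p_1)+(D-\Theta,0,0),\qquad (\Theta,j_1,p_1)\in\mathcal K,\qquad (D-\Theta)(\xi,\xi)>0. \tag{17}$$

*Making the remainder strict.* With $x=z-1$, take the conformal perturbation

$$h=2\omega\,\hat g_s,\qquad \omega=-\alpha_1x-\alpha_2x^2,$$

for which $\delta G_{ab}=-n(\nabla_a\nabla_b\omega-g_{ab}\Box\omega)$.

On the stationary horizon, $\nu^a=c\,\xi^a$ with $\xi(c)=0$, so $\nabla_\xi\nu=\kappa\nu$. The expansion vanishes, so taking the trace of $\nabla\nu$ in a null frame gives $\Box x=2\kappa c$. Consequently the $\alpha_1$ term contributes

$$\delta G(\xi,k)=-n\alpha_1\kappa\,\nu(k), \tag{18}$$

and the $\alpha_2$ term contributes

$$\delta G=2n\alpha_2\,\nu\otimes\nu . \tag{19}$$

For future null $k$ we have $\nu(k)\le0$, with equality only if $k\parallel\xi$.

We apply the following observation twice. If $f_1,f_2$ are continuous on a compact set, $f_2\ge0$, and $f_1>0$ wherever $f_2=0$, then $f_1+\alpha f_2>0$ for large $\alpha$. Normalize null vectors by $dt(k)=1$, and put $\tilde D=D-\Theta+\delta G/8\pi$.

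First, Eqs. (17) and (18) let us choose $\alpha_1$ so that $\tilde D(\xi,k)>0$ for every future null $k$. Second, the term (19) is positive on every pair $(k,k')$ unless one of them is parallel to $\xi$. On those pairs it vanishes and $\tilde D$ is already positive. So $\tilde D$ is strict for large $\alpha_2$.

For $n>2$ the conformal change also produces a current, $4\pi\delta j^a=(n-2)F^{ab}\nabla_b\omega$. On $\mathcal H$ this is parallel to $\xi$, because $T^{\rm EM}(\xi,\xi)=0$ implies $F^{ab}\xi_b\propto\xi^a$. We cancel it by choosing the function $\varphi$ in $\delta A=x^2\varphi\,dt$. Indeed, on $\mathcal H$ this gives $\delta F=0$ and $4\pi\delta j^a=2c^2\varphi\,\xi^a$.

Since $h$ and $\delta F$ vanish on $\mathcal H$, the sources there receive no other correction. Eqs. (5) and (17) prove (15) on $\mathcal H$. By continuity it holds on some collar $1\le z\le z_2$.

### Step 3. First order outside the horizon

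Fix $z_1\in(1,z_2)$. For $z\ge z_1$ the level sets of $z$ are timelike. Let $\gamma$ be their induced metric, and let $u$ be the normalized projection of $\nabla t$ onto them, which is timelike. Put

$$B=-2u\otimes u-\frac2n\gamma,\qquad Z(z)=\begin{cases}e^{-\zeta/(z-z_1)},&z>z_1,\\0,&z\le z_1.\end{cases}$$

For a tangential perturbation $h=ZB$, the part of $\delta G$ containing $Z''$ is

$$-\tfrac12Z''|\nu|^2\,(B-\gamma\operatorname{tr}B)=Z''|\nu|^2\,u\otimes u .$$

The current involves only first derivatives of the metric. Hence

$$\mathcal L_s(ZB,0)=\frac{Z''|\nu|^2}{8\pi}\,(u\otimes u,0,0)+O(Z+Z'). \tag{20}$$

As $\zeta\to\infty$, we have $Z''>0$ and $(Z+Z')/Z''\to0$ uniformly on $z_1<z\le eR$. The tensor $u\otimes u$ is strict. So for large $\zeta$, the source (20) lies in $\operatorname{int}\mathcal K$ on this whole range.

Add a large multiple of $ZB$ to the perturbation from Step 2. On the collar this preserves (15), by Eq. (5). On the compact region $z_2\le z\le eR$ it dominates the other terms. This establishes (15) for the chosen $s$.

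The same perturbation works for nearby $s$, and condition (15) is convex in $H$. A partition of unity on $(0,1)$ therefore gives a smooth family $H_s$ satisfying (15). Finally, multiply $H_s$ by $\eta$, so that it vanishes for $y\ge2$. The family may blow up at an extremal endpoint.

### Step 4. The exact spacetime

Let $\dot s=v(s)$, where $v=\sum_i\epsilon_i\chi_i$. Here the $\chi_i$ form a locally finite partition of unity on $(0,1)$ with compact supports, and $\epsilon_i>0$.

By taking the $\epsilon_i$ small, we can make $v+|v'|+|v''|$ smaller than any prescribed positive continuous function on $(0,1)$. We also require the $C^i$ norms of $\epsilon_i\chi_i$ and $\epsilon_i\chi_iH_s$ to be at most $2^{-i}\epsilon$, for any chosen $\epsilon>0$. Then $v$ and $vH_s$ extend smoothly by zero to $s=0,1$.

The solution $s(t)$ exists for all $t$ and runs from $0$ to $1$. The fields (13) tend smoothly to $\hat X_0$ and $\hat X_1$, and remain as close to $\hat X_{s(t)}$ as we wish. This gives condition 3 and the closeness claimed in Theorem 2.

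We have $\ddot s=vv'$ and $\dddot s=v(v'^2+vv'')$. The error in Eq. (14) is thus $v\cdot O(v+|v'|+|v''|)$, with constants locally bounded in $s\in(0,1)$. For sufficiently small $\epsilon_i$, the *exact* sources are admissible everywhere:

- For $z\le eR$, they are the sum of $\hat{\mathcal T}_s\in\mathcal K$ and an element of $\operatorname{int}\mathcal K$, by (15).
- For $1\le y\le Y-2$, they are a small perturbation of $\hat{\mathcal T}_s$, which lies in a compact subset of $\operatorname{int}\mathcal K$.
- For $y\ge Y-2$, the change of time coordinate $d\tilde t=e^{\psi_0(s(t))}dt$ removes all time dependence. The sources are exactly those of Step 1, and condition 2 holds.

It remains to check condition 1. On the stationary horizon, $\nabla_a|\nu|^2=2c\kappa\,\nu_a$, so $|\nu|^2$ has a simple zero there. Since $h_s$ vanishes on $\mathcal H$, small $\epsilon_i$ keep $\nu$ spacelike for all $z>1$. They also keep $dt$ timelike and $\tilde\kappa>0$. The last property makes the generators future complete.

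On any compact interval of $z>1$, the metric coefficients range over a compact family, parametrized by $s\in[0,1]$, in which $\nu$ is spacelike. There is therefore a future timelike direction field with $dz/dt$ bounded below by a positive constant. Every point with $z>1$ can thus signal to infinity.

No causal curve leaves the null hypersurface $\mathcal H$ outwards, because $\nu^a$ is future directed on it. Hence $\mathcal H$ is the event horizon. The sources on $\mathcal H$ lie in $\operatorname{int}\mathcal K$, so the solution also extends admissibly a little way inside.

This proves Theorem 2. If $P_0=P_1$ in Theorem 1, our path has constant $L$, and choosing $P_\infty=P_0$ makes $P$ constant everywhere. Theorem 1 is now proved as well. ∎

## IV. Discussion: Why No Further Law Is Needed

We can now answer the question left open in [6]. The Kerr–Newman–AdS enthalpy is given by [21]

$$\mathcal M(S,J,Q,P)^2=\frac{S}{4\pi}\Big(1+\frac{\pi Q^2}{S}+\frac{8PS}{3}\Big)^2+J^2\Big(\frac\pi S+\frac{8\pi P}{3}\Big).$$

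Prescribe $(J_1,Q_1,P_1)$, and let $S_{\rm e}$ be the corresponding extremal entropy, with $S_{\rm e}=0$ if $J_1=Q_1=0$. The function $\mathcal M$ increases with $S$ for $S\ge S_{\rm e}$. If $S_0<S_{\rm e}$, every black hole with the prescribed values can be reached. Otherwise, a black hole $X_1\ne X_0$ can be reached exactly when

$$M_1>\mathcal M(S_0,J_1,Q_1,P_1). \tag{21}$$

Without rotation, and with $r_+$ the initial horizon radius, this becomes

$$M_1-M_0>\frac{Q_1^2-Q_0^2}{2r_+}+\frac{4\pi r_+^3}{3}\,(P_1-P_0). \tag{22}$$

The bound holds for changes of any size, and every value above it is attained.

The last term of Eq. (22) is the additional mass anticipated in [6], and it cancels the $dL$ term in Eq. (2). The steps with $dS<0$ allowed by Eq. (2), or by the prescription of [5], correspond to no process. Raising the pressure costs the enthalpy $V\Delta P$, and the excess over this cost can be made arbitrarily small. In particular, the adiabats of black hole heat engines [23] are limits of exact solutions.

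One might still hope for a corrected entropy, as suggested in [5], or for a second monotone quantity. Let $E(M,J,Q,P)$ be continuous and nondecreasing in every process, and suppose $S(X)=S(X')$. Scaling all lengths in $X'$ by $1+\epsilon$ gives a black hole of larger entropy, which can be reached from $X$. Letting $\epsilon\to0$ gives $E(X)\le E(X')$, and exchanging the two gives equality. Therefore *$E$ is a nondecreasing function of the horizon area alone*. For example, the thermodynamic volume of rotating black holes obeys no second law.

These results have definite limits. As in the area theorem, matter is specified by a pointwise inequality. We impose Eq. (3) and the conservation laws it implies, but no separate equations of motion for the constituents in Eq. (4). The neutral part $T^0$ plays the role of the apparatus, and a particular Lagrangian might allow fewer processes. The endpoints are approached asymptotically, so we make no claim about the third law. Hawking radiation is neglected. Within this classical setting, the increase of entropy is both necessary and sufficient.
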